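\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ru}{\bar\rho_1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stratified elastic media with high contrast]{A short proof of the homogenization theorems for stratified elastic media with high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bellieud's homogenization theorems for linear elastodynamics in a medium made of thin stiff layers and softer interlayers. A single argument covers the three orders of magnitude of the soft moduli, and both the membrane and the bending limits. In the two non-periodic cases, the original statements require a condition on the region where the limit density of layers vanishes. We give the necessary and sufficient one.
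\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the vibrations of an elastic cylinder containing parallel stiff layers of thickness $r_\e$, whose median planes are at least $\e$ apart. Their limit as $\e\to0$ was determined by Bellieud \cite{Be,BeJ} for interlayers with moduli of order $1$, of order $\e^2$, or in between. These are Theorems 1, 5 and 4 of the preprint \cite{Be}, the version to which all our comments refer. Static stratified problems whose coefficients and inverse coefficients are bounded in $L^1$ are treated in \cite{BeCo}. Periodic systems with contrast $\e^2$ and a fixed cell geometry are treated in \cite{KaSm}, and the rigidity of nonlinear stiff layers in \cite{ChKr}. These works do not cover the range of scalings of \cite{Be}.

The effective behavior depends on a density of layers $n$, a stretching stiffness $k$ and a bending stiffness $\kappa$. For instance, when the soft moduli are of order $1$ and $0<\kappa<\infty$, the horizontal displacement vanishes on $\{n>0\}$ and the vertical one satisfies
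\[
(\rho+n\ru)\,\partial_t^2u_3-(\dv\sigma(u))_3+n\,\frac\kappa3\,\frac{l+1}{l+2}\,\Delta'^2u_3=(\rho+n\ru)f_3 .
\]

The proof in \cite{Be} uses a Korn inequality for thin layers, a non-periodic variant of two-scale convergence, three identification lemmas, and two families of test fields glued in at an intermediate scale. The passage to the limit is then made regime by regime. We replace these steps by three elementary ones, common to all regimes.
\begin{enumerate}
\item Three averages of the displacement across a layer bound its energy from below by that of a two-dimensional plate. This gives the stretching term, the bending term, the constraints and the clamping conditions together (Lemma \ref{lemlayers}).
\item One integration by parts in $x_3$ couples the layers to the interlayers (Lemma \ref{lemsoft}).
\item One test field, cut off at the scale $r_\e$ itself, shows that the lower bound is attained (Lemma \ref{lemupper}).
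\end{enumerate}
Time enters only through the spectral theorem, which also yields strong convergence at each instant.

The ingredients have classical sources. The averages are Reissner's \cite{Re}; see \cite{AAFM,Gr} for related uses. The test field is the Kirchhoff--Love ansatz with a quadratic correction \cite{Mor,BSS}, two special cases of which appear in the appendix of \cite{Be}. The passage from energies to resolvents and then to waves is due to \cite{Mos,KuSh,Zh,Pa,ZhPa} and is used for high contrast in \cite{KaSm}; we prove the version we need. The model and the limit equations are those of \cite{Be}, but no result of that paper is used.

One point of the statements has to be corrected. If $k=+\infty$, layers too sparse to contribute to $n$ may still stiffen the medium, and Theorems 1 and 4 of \cite{Be} can then fail (Remark \ref{remex}). We prove each of them under a condition that is both necessary and sufficient. The condition is automatic if $k<+\infty$ or if $n>0$ a.e. The periodic and stochastic theorems need no correction.

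Notations are fixed in Section \ref{secnot} and the results are stated in Section \ref{secres}. Section \ref{sectools} contains two general lemmas and Section \ref{seclower} the lower bound for the energy. The convergence theorems are proved in Section \ref{secproof}, and the necessity of the additional conditions in the appendix.

\section{Notations}\label{secnot}

We write $x=(x',x_3)$ and $u=(u',u_3)$, and denote by $e(u)$ the symmetric gradient. The operators $\nabla'$, $\dv'$, $\Delta'$, $e'$ act in $x'$. The canonical basis is $(\mathbf e_i)$, and $I:=(-\frac12,\frac12)$, $\TT:=\RR/\ZZ$. Constants $C$ do not depend on $\e$, which runs through a sequence tending to $0$ and is taken small enough. Quadratic forms equal $+\infty$ outside their domains, the same symbol denotes the associated bilinear form, and $\infty\cdot0=0$.

For a symmetric $2\times2$ matrix $E$ we set
\[
Q_l(E):=2|E|^2+\frac{2l}{l+2}(\tr E)^2 .
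\]
If $e$ is a symmetric $3\times3$ matrix with upper left block $E$, completing the square gives
\begin{equation}\label{square}
2|e|^2+l(\tr e)^2=Q_l(E)+4(e_{13}^2+e_{23}^2)+(l+2)\Big(e_{33}+\frac{l}{l+2}\tr E\Big)^2 .
\end{equation}
By Korn's inequality we always mean the elementary one, $\|\nabla u\|_{L^2}^2\le2\|e(u)\|_{L^2}^2$ for $u\in H^1_0$, in dimension two or three.

\section{Setting of the problem and results}\label{secres}

Let $\Om=\Om'\times(0,L)$, with $\Om'\subset\RR^2$ a bounded smooth domain. Let $\omega_\e=\{\omega_\e^j\}$ be a finite set such that the cells $\omega_\e^j+\e I$ are disjoint and contained in $(0,L)$. Given $r_\e>0$ with $(1+\delta)r_\e<\e$ for a fixed $\delta>0$, the stiff phase and its normalized measure are
\[
B_\e:=\Om'\times(\omega_\e+r_\e I),\qquad m_\e:=\frac{\e}{r_\e}\one_{B_\e}\,dx .
\]
The Lam\'e coefficients and the mass density $(\lambda_\e,\mu_\e,\rho_\e)$ equal $(l_\e\mu_{1\e},\mu_{1\e},\frac{\e}{r_\e}\ru)$ in $B_\e$ and $(\lambda_{0\e},\mu_{0\e},\rho)$ elsewhere. Here $\rho,\ru>0$, $\inf_\e\mu_{1\e}>0$, $0<\mu_{0\e}\ll\mu_{1\e}$, and
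\begin{gather*}
l_\e\to l\in[0,\infty),\qquad \frac{r_\e}{\e}\to\vartheta\in[0,1),\\
k_\e:=\frac{r_\e}{\e}\mu_{1\e}\to k\in(0,\infty],\qquad \kappa_\e:=r_\e^2k_\e\to\kappa\in[0,\infty].
\end{gather*}
Let $Z_\e$ be the set of $i\in\ZZ$ such that $(\e i-\frac\e2,\e i+\frac\e2]\subset(0,L)$. On each of these intervals, let $n_\e(x_3)\in\{0,1\}$ be the number of points of $\omega_\e$ it contains; elsewhere let $n_\e=0$. We assume that $n_\e\to n$ weakly* in $L^\infty(0,L)$.

With $\sigma_\e(u):=\lambda_\e\tr e(u)\,\mathrm{Id}+2\mu_\e e(u)$, the displacement solves
\begin{equation}\label{Pe}
\begin{gathered}
\rho_\e\partial_t^2u_\e-\dv\sigma_\e(u_\e)=\rho_\e f,\qquad u_\e(0)=a_0,\quad\partial_tu_\e(0)=b_0,\\
u_\e\in C([0,T];H^1_0(\Om;\RR^3))\cap C^1([0,T];L^2(\Om;\RR^3)).
\end{gathered}
\end{equation}
On $H^1_0(\Om;\RR^3)$ we define $\cE_\e:=\cE^0_\e+\cE^1_\e$, where
\[
\cE_\e^0(u):=\int_{\Om\setminus B_\e}\sigma_\e(u):e(u)\,dx,\qquad \cE_\e^1(u):=\int_{B_\e}\sigma_\e(u):e(u)\,dx .
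\]
As in \cite{Be}, the data are \emph{admissible} if $a_0,b_0,f$ are continuous up to the boundary, $a_0\in H^1_0(\Om;\RR^3)$ and $\sup_\e\cE_\e(a_0)<\infty$. We consider only such data.

The limit energy of the layers will be
\begin{equation}\label{E1}
\cE^1(v):=k\int_\Om Q_l(e'(v'))\,n\,dx+\frac{\kappa}{12}\int_\Om Q_l(\nabla'^2v_3)\,n\,dx .
\end{equation}
We require $v'\in L^2_n(0,L;H^1_0(\Om';\RR^2))$, where the subscript $n$ refers to the measure $n\,dx_3$. If $\kappa>0$ we also require $v_3\in L^2_n(0,L;H^2_0(\Om'))$; if $\kappa=0$ the second term is absent. We call $v_1,v_2$ \emph{constrained} if $k=\infty$, and $v_3$ \emph{constrained} if $\kappa=\infty$. Finiteness of $\cE^1(v)$ forces the constrained components to vanish on $\{n>0\}$. On the other components, $\cE^1$ is the form of the operator $n\cD$, where
\[
\cD v:=\begin{cases}
-k\dv'\big(2e'(v')+\frac{2l}{l+2}(\dv'v')\,\mathrm{Id}\big)&\text{if }k<\infty,\\[2pt]
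\frac\kappa3\frac{l+1}{l+2}(\Delta'^2v_3)\,\mathbf e_3&\text{if }0<\kappa<\infty,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
We have used that $\int_{\Om'}|\nabla'^2g|^2=\int_{\Om'}|\Delta'g|^2$ on $H^2_0(\Om')$.

In each case below we specify a space $H=L^2(X,\pi;\RR^3)$, an energy $\cE^0(u)$ of the interlayers, and the displacement $v$ of the layers associated with $u\in H$. We set $\cE(u):=\cE^0(u)+\cE^1(v)$. By the Korn and Poincar\'e inequalities, $V:=\{\cE<\infty\}$ is complete for the norm $(\|\cdot\|_H^2+\cE)^{1/2}$. Let $\Pi$ be the orthogonal projection of $H$ onto the closure of $V$. The limit problem is
\begin{equation}\label{Phom}
\begin{gathered}
\frac{d^2}{dt^2}(u,\varphi)_H+\cE(u,\varphi)=(f,\varphi)_H\quad\forall\varphi\in V,\\
u\in C([0,T];V)\cap C^1([0,T];H),\qquad u(0)=a_0,\quad\partial_tu(0)=\Pi b_0 .
\end{gathered}
\end{equation}
We shall see that $a_0\in V$, so that \eqref{Phom} has a unique solution. The differential systems displayed below are obtained by testing \eqref{Phom} with the fields of Lemma \ref{lemdense}. These fields are dense in $V$, so the two formulations are equivalent.

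\subsection{Case 1: interlayers with moduli of order $1$}

Suppose that $\vartheta=0$, $\mu_{0\e}=\mu>0$ and $\lambda_{0\e}=\lambda\ge0$, and let $\sigma(u):=\lambda\tr e(u)\,\mathrm{Id}+2\mu e(u)$. We take
\begin{equation}\label{H12}
X:=\overline\Om,\qquad\pi:=\varrho\,dx,\qquad\varrho:=\rho(1-\vartheta n)+\ru n,\qquad v:=u,
\end{equation}
and $\cE^0(u):=\int_\Om\sigma(u):e(u)\,dx$ on $H^1_0(\Om;\RR^3)$. The effective system of \cite[Theorem 1]{Be} is
\begin{equation}\label{sys1}
\varrho\,\partial_t^2u-\dv\sigma(u)+n\cD u=\varrho f,\qquad u(0)=a_0,\quad\partial_tu(0)=b_0,
\end{equation}
in the class $C([0,T];V)\cap C^1([0,T];H)$. For a constrained component, the equation and the initial conditions are imposed only on $\{n=0\}$.

Let $G$ be the largest open subset of $(0,L)$ on which $n=0$ a.e. If $k=\infty$, we require
\begin{equation}\tag{N1}\label{N1}
\begin{gathered}
n>0\ \text{ a.e. outside }G,\\
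r_\e\mu_{1\e}\,\sharp(\omega_\e\cap F)\to0\ \text{ for every compact }F\subset G .
\end{gathered}
\end{equation}
The first line identifies $\{n=0\}$ with the open set $G$, so that \eqref{sys1} is \eqref{Phom}. The second says that the layers lying in $G$ have locally negligible total stiffness. Both are void if $n>0$ a.e.

\begin{theorem}\label{th1}
In Case 1, assume that $k<\infty$ or that \eqref{N1} holds. Then $u_\e$ converges weakly* in $L^\infty(0,T;H^1_0(\Om;\RR^3))$ to the unique solution $u$ of \eqref{sys1}, and $u_\e(t)\to u(t)$ in $L^2(\Om;\RR^3)$ for every $t$.

Conversely, if $k=\infty$ and the weak* convergence holds for all admissible data, then \eqref{N1} holds.
\end{theorem}

\subsection{Stochastic case}

Fix $d>0$. Let $\omega$ be a random subset of $\RR$ whose points are at least $d$ apart and whose law is invariant under integer translations. Let $n(\omega)$ be the conditional expectation of $n_0:=\sharp(\omega\cap[-\frac12,\frac12))$ given the invariant $\sigma$-algebra, and take $\omega_\e:=\e\omega\cap(\e,L-\e)$. The next statement contains \cite[Theorem 3]{Be}.

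\begin{corollary}\label{cor}
With the coefficients of Case 1, the convergences of Theorem \ref{th1} hold almost surely, with the constant density $n=n(\omega)$.
\end{corollary}

\subsection{Case 2: intermediate moduli}

Suppose that $\e^2\ll\mu_{0\e}\ll1$, $0\le\lambda_{0\e}\le C\mu_{0\e}$, and $n_\e\to n$ strongly in $L^2$. We keep \eqref{H12} and take $\cE^0:=0$. The effective system of \cite[Theorem 4]{Be} is
\begin{equation}\label{sys2}
\varrho\,\partial_t^2u+n\cD u=\varrho f,\qquad u(0)=a_0,\quad\partial_tu(0)=b_0,
\end{equation}
with the same conventions as \eqref{sys1}. If $k=\infty$, we require the existence of $\gamma_\e\in H^1(0,L)$ such that
\begin{equation}\tag{N2}\label{N2}
\gamma_\e\to\one_{\{n=0\}}\ \text{ in }L^2(0,L),\qquad\int_0^L\mu_\e\big(\gamma_\e^2+|\partial_3\gamma_\e|^2\big)\,dx_3\to0 .
\end{equation}
If $n>0$ a.e., one may take $\gamma_\e=0$.

\begin{theorem}\label{th2}
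In Case 2, assume that $k<\infty$ or that \eqref{N2} holds. Then $u_\e$ converges weakly* in $L^\infty(0,T;L^2(\Om;\RR^3))$ to the unique solution $u$ of \eqref{sys2}, and $u_\e(t)\to u(t)$ in $L^2(\Om;\RR^3)$ for every $t$.

Conversely, if $k=\infty$ and the weak* convergence holds for all admissible data, then \eqref{N2} holds.
\end{theorem}

\begin{remark}\label{remex}
Neither condition follows from the assumptions of \cite{Be}. Take $r_\e=\e^2$ and $\mu_{1\e}=\e^{-2}$, so that $k=\infty$ and $r_\e\mu_{1\e}=1$. In Case 1, $\omega_\e=\{\frac L2,\frac L2+\e\}$ gives $n=0$ and violates \eqref{N1}. In Case 2, take $\mu_{0\e}=\sqrt\e$ and layers $\sqrt\e$ apart, with one more layer added to make the minimal distance equal to $\e$. Again $n=0$. Poincar\'e's inequality on intervals of length $\sqrt\e$ gives
\[
\int_0^L\gamma^2\le C\e\int_0^L|\partial_3\gamma|^2+\frac{C\sqrt\e}{r_\e}\int_{\omega_\e+r_\e I}\gamma^2\le C\sqrt\e\int_0^L\mu_\e(\gamma^2+|\partial_3\gamma|^2),
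\]
which rules out \eqref{N2}.
\end{remark}

\subsection{Case 3: interlayers with moduli of order $\e^2$}

Suppose that $\mu_{0\e}=\e^2\mu_0$ and $\lambda_{0\e}=\e^2\lambda_0$, with $\mu_0>0$, $\lambda_0\ge0$, and that $\omega_\e=\e Z_\e$. Then $n=1$. Let $A:=[-\frac\vartheta2,\frac\vartheta2]\subset\TT$ and let $\pi_A$ be the uniform probability on $A$, a Dirac mass if $\vartheta=0$. We take
\[
X:=\overline\Om\times\TT,\qquad\pi:=dx\otimes\big(\rho\one_{\TT\setminus A}\,dy+\ru\pi_A\big),\qquad\cE^0(u):=\int_{\Om\times\TT}M\partial_yu\cdot\partial_yu\,dx\,dy,
\]
with $M:=\operatorname{diag}(\mu_0,\mu_0,\lambda_0+2\mu_0)$. The domain of $\cE^0$ consists of the fields $u\in L^2(\Om;H^1(\TT;\RR^3))$ that do not depend on $y$ on $A$, and $v(x)$ is their value there. Problem \eqref{Phom} reads
\begin{equation}\label{sys3}
\begin{aligned}
&\rho\,\partial_t^2u-M\partial_y^2u=\rho f\quad\text{for }y\notin A,\qquad u=v\quad\text{for }y\in A,\\
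&\ru\,\partial_t^2v+\cD v=\ru f+M\big(\partial_yu|_{y=(\vartheta/2)^+}-\partial_yu|_{y=(-\vartheta/2)^-}\big).
\end{aligned}
\end{equation}
The initial data are $(a_0,b_0)$ for $u$ outside $A$ and for $v$. The constrained components of $v$ vanish, and their equations and initial conditions are dropped.

In \cite[Theorem 5]{Be} this system is posed on the cell $Y=I^3$, for a field $u_0(x,t,y_1,y_2,y_3)$. There $M\partial_y^2$ is replaced by the Lam\'e operator in the three cell variables, and the jump of the traction is averaged over $(y_1,y_2)$. As in that paper, the system is understood variationally.

\begin{theorem}\label{th3}
In Case 3, let $u$ solve \eqref{Phom} and set $u_0(x,t,y_1,y_2,y_3):=u(x,t,y_3)$. Then $(u_0,v)$ is the unique solution of the effective system posed on $Y$. For every $t$, $u_\e(t)$ two-scale converges strongly to $u_0(t)$. Moreover $u_\e$ two-scale converges to $u_0$ on $\Om\times(0,T)$, and
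\begin{align*}
u_\e&\to\int_Yu_0\,dy&&\text{weakly* in }L^\infty(0,T;L^2(\Om;\RR^3)),\\
u_\e m_\e&\to v\,dx&&\text{weakly* in }L^\infty(0,T;\mathcal M(\overline\Om;\RR^3)).
\end{align*}
\end{theorem}

\section{Varying measures and other analysis tools}\label{sectools}

\subsection{Convergence with respect to a sequence of measures}

Let $X$ be a compact metric space and let $\pi_\e\to\pi$ weakly* be finite positive measures on $X$. For $g_\e\in L^2(\pi_\e;\RR^N)$ and $g\in L^2(\pi;\RR^N)$, we write $g_\e\wto g$ if the norms $\|g_\e\|$ are bounded and $g_\e\pi_\e\to g\pi$ weakly*. We write $g_\e\to g$, and speak of strong convergence, if in addition $\|g_\e\|\to\|g\|$. Two-scale convergence \cite{Ng,Al} is the case where $\pi_\e$ is the image of $dx$ under $x\mapsto(x,x/\e)$. The following facts are classical \cite{Hu,Zh}.

\begin{lemma}\label{lemvar}
\emph{(a)} A bounded sequence has a weakly convergent subsequence.

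\emph{(b)} If $g_\e\wto g$ and $q$ is a nonnegative quadratic form on $\RR^N$, then $\liminf\int q(g_\e)\,d\pi_\e\ge\int q(g)\,d\pi$.

\emph{(c)} If $g_\e\to g$, then $\|g_\e-\varphi\|\to\|g-\varphi\|$ for every continuous $\varphi$, and $(f_\e,g_\e)\to(f,g)$ whenever $f_\e\wto f$.
\end{lemma}

\begin{proof}
Any cluster point of $g_\e\pi_\e$ is a linear form bounded by $C\|\varphi\|_{L^2(\pi)}$, which gives (a). For (b), integrate $q(g_\e)\ge2q(g_\e,\varphi)-q(\varphi)$ with $\varphi$ continuous, let $\e\to0$, and then let $\varphi\to g$ in $L^2(\pi)$. For (c), expand the square, and then replace $g_\e$ by a continuous $\varphi$ close to $g$.
\end{proof}

\subsection{From energies to waves}

Let $\cE$ be a closed nonnegative quadratic form on $H=L^2(\pi;\RR^3)$, with domain $V$, and let $\cA$ be the associated self-adjoint operator on the closure of $V$. We write $g(\cA)$ for $g(\cA)\Pi$. For $a_0\in V$, the unique solution of \eqref{Phom} is
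\begin{equation}\label{duhamel}
u(t)=\cos(t\sqrt{\cA})\,a_0+S_t(\cA)b_0+\int_0^tS_{t-\tau}(\cA)f(\tau)\,d\tau,\qquad S_t(z):=\frac{\sin(t\sqrt z)}{\sqrt z},
\end{equation}
and it satisfies the energy identity (see \cite[Chapter 3, \S8]{LiMa})
\begin{equation}\label{energy}
\|\partial_tu(t)\|^2+\cE(u(t))=\|\Pi b_0\|^2+\cE(a_0)+2\int_0^t(f,\partial_tu)\,d\tau .
\end{equation}
The same applies to closed nonnegative forms $\cE_\e$ on $H_\e=L^2(\pi_\e;\RR^3)$, with operators $\cA_\e$.

\begin{lemma}\label{lemwave}
Assume the following.
\begin{itemize}
\item[(L)] If $u_\e\wto u$ along a subsequence, then $\liminf\cE_\e(u_\e)\ge\cE(u)$ along it.
\item[(U)] For every $u$ in a dense subset of $V$, there are $u_\e\to u$ with $\cE_\e(u_\e)\to\cE(u)$.
\end{itemize}
Let $a_0,b_0,f$ be continuous, with $\sup_\e\cE_\e(a_0)<\infty$. Then $a_0\in V$, and the solutions of the wave equations associated with $\cE_\e$ and $\cE$ satisfy $u_\e(t)\to u(t)$ for every $t$.
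\end{lemma}

\begin{proof}
Let $f_\e\to f$. The field $w_\e:=(1+\cA_\e)^{-1}f_\e$ is bounded and minimizes $J_\e(w):=\cE_\e(w)+\|w\|^2-2(f_\e,w)$. Define $J$ likewise. If $w$ is a weak cluster point of $(w_\e)$, then (L) and (U) give
\[
J(w)\le\liminf J_\e(w_\e)\le\limsup J_\e(w_\e)\le\min J .
\]
Hence $w_\e\wto w=(1+\cA)^{-1}f$ and $\cE_\e(w_\e)+\|w_\e\|^2\to\cE(w)+\|w\|^2$. Each of the two terms is lower semicontinuous, so $w_\e\to w$.

By iteration, $g(\cA_\e)f_\e\to g(\cA)f$ when $g(z)$ is a polynomial in $(1+z)^{-1}$ without constant term. By the Weierstrass theorem, this extends to all continuous $g$ on $[0,\infty)$ that vanish at infinity. In particular it holds for $S_t$. This settles the last two terms of \eqref{duhamel}: for the integral, apply dominated convergence to its products with test functions and to its squared norm, written as a double integral.

Finally, (L) gives $a_0\in V$. For $R>0$, the function $g_R(z):=\frac{R}{R+z}\cos(t\sqrt z)$ vanishes at infinity, and $|\cos(t\sqrt z)-g_R(z)|^2\le z/R$. Replacing the cosine by $g_R$ in the first term of \eqref{duhamel} therefore produces an error whose squared norm is at most $\cE_\e(a_0)/R$, respectively $\cE(a_0)/R$. Let $R\to\infty$.
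\end{proof}

\section{Asymptotic behavior of sequences of bounded energy}\label{seclower}

Let $\chi_\e$ be the indicator function of the union of the cells $\omega_\e^j+\e I$. The measures $m_\e$ and $\chi_\e\,dx$ are obtained from $n_\e\,dx$ by moving mass by at most $\e$, apart from at most two layers near the ends. So both converge weakly* to $n\,dx$. We also have
\begin{equation}\label{mass}
\rho_\e\,dx=\rho\,dx+\Big(\ru-\rho\frac{r_\e}{\e}\Big)m_\e,\qquad\rho_\e\ge\min(\rho,\ru),\qquad\rho_\e\,dx\ge\ru m_\e .
\end{equation}
In Cases 1 and 2, we set $\pi_\e:=\rho_\e\,dx$ and $\varphi^\e:=\varphi$ for a function $\varphi$ on $X$. In Case 3, $\pi_\e$ is the image of $\rho_\e\,dx$ under $x\mapsto(x,x_3/\e)$, and $\varphi^\e(x):=\varphi(x,x_3/\e)$. In all cases $\pi_\e\to\pi$ by \eqref{mass}, and $H_\e$ is identified with $L^2(\Om,\rho_\e\,dx;\RR^3)$. Problem \eqref{Pe} is the wave equation associated with $\cE_\e$ on this space.

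The next two lemmas together prove (L).

\begin{lemma}[Layers]\label{lemlayers}
Let $u_\e\in H^1_0(\Om;\RR^3)$ satisfy $u_\e\wto v$ with respect to $m_\e$. Then $\liminf\cE^1_\e(u_\e)\ge\cE^1(v)$.
\end{lemma}

\begin{proof}
We may assume that $\cE^1_\e(u_\e)$ is bounded, and we pass to subsequences freely. In the $j$-th layer put $s:=(x_3-\omega_\e^j)/r_\e\in I$ and $\av{g}:=\int_Ig\,ds$. With $p(s):=\frac32-6s^2$, define
\[
\bar u_\e:=\av{u_\e'},\qquad\beta_\e:=\frac{12}{r_\e}\av{s\,u_\e'},\qquad w_\e:=\av{p\,u_{\e3}} .
\]
In each layer these are functions of $x'$ alone, with components in $H^1_0(\Om')$.

Keep only the first term on the right of \eqref{square}, and apply Bessel's inequality for the orthonormal pair $1,\sqrt{12}\,s$ of $L^2(I)$. This gives
\begin{equation}\label{bessel}
\cE^1_\e(u_\e)\ge k_\e\int Q_{l_\e}(e'(\bar u_\e))\,dm_\e+\frac{\kappa_\e}{12}\int Q_{l_\e}(e'(\beta_\e))\,dm_\e .
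\end{equation}
Since $p(\pm\frac12)=0$ and $dp/ds=-12s$, integration by parts gives $\beta_\e=\av{p\,\partial_3u_\e'}$, that is,
\[
\partial_\alpha w_\e+\beta_{\e\alpha}=2\av{p\,e_{\alpha3}(u_\e)},\qquad\alpha=1,2 .
\]
Since $\av p=1$ and $\partial_3u_{\e3}=e_{33}(u_\e)$, we also have $|w_\e-u_{\e3}|^2\le Cr_\e^2\av{e_{33}(u_\e)^2}$. Hence
\begin{equation}\label{shear}
\int\big(|\nabla'w_\e+\beta_\e|^2+r_\e^{-2}|w_\e-u_{\e3}|^2\big)\,dm_\e\le C\int|e(u_\e)|^2\,dm_\e\le\frac{C}{k_\e}.
\end{equation}

All convergences below are with respect to $m_\e$. By \eqref{shear}, $w_\e\wto v_3$. By uniform continuity of test functions, $\bar u_\e\wto v'$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] If $g_\e\in H^1_0(\Om')$ in each layer, $g_\e\wto g$, and $\nabla'g_\e$ is bounded, then $g\in L^2_n(0,L;H^1_0(\Om'))$ and $\nabla'g_\e\wto\nabla'g$.
\end{itemize}
Indeed, the identity $\int\varphi\,\nabla'g_\e\,dm_\e=-\int g_\e\nabla'\varphi\,dm_\e$ passes to the limit for every $\varphi\in C^1(\overline\Om)$, without any condition on the support. So for $n\,dx_3$-a.e.\ $x_3$, the extension of $g(\cdot,x_3)$ by zero lies in $H^1(\RR^2)$, which means that $g(\cdot,x_3)\in H^1_0(\Om')$.

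As $k>0$, \eqref{bessel} and Korn's inequality in $\Om'$ allow us to apply $(*)$ to $\bar u_\e$. Thus $v'\in L^2_n(0,L;H^1_0)$ and $e'(\bar u_\e)\wto e'(v')$.

If $\kappa>0$, then \eqref{bessel} and the Korn and Poincar\'e inequalities bound $\beta_\e$ and $\nabla'\beta_\e$. By $(*)$, $\beta_\e\wto\beta\in L^2_n(0,L;H^1_0)$. In this case $k_\e\to\infty$, so \eqref{shear} and $(*)$ give $v_3\in L^2_n(0,L;H^1_0)$ and $\nabla'v_3=-\beta$. Therefore $v_3\in L^2_n(0,L;H^2_0)$ and $e'(\beta_\e)\wto-\nabla'^2v_3$.

It remains to apply Lemma \ref{lemvar}(b) in \eqref{bessel}, noting that $Q_{l_\e}\ge(1-o(1))Q_l$. This also covers infinite values of $k$ and $\kappa$.
\end{proof}

\begin{lemma}[Interlayers]\label{lemsoft}
Let $u_\e\wto u$ with respect to $\pi_\e$, with $\cE_\e(u_\e)$ bounded. Then $\liminf\cE^0_\e(u_\e)\ge\cE^0(u)$, and $u_\e\wto v$ with respect to $m_\e$, where $v$ is the displacement of the layers associated with $u$. In Cases 1 and 2, $u_\e\wto u$ in $L^2(\Om;\RR^3)$ as well.
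\end{lemma}

\begin{proof}
By \eqref{mass}, $u_\e$ is bounded in $L^2(dx)$ and in $L^2(m_\e)$. By Korn's inequality, $\mu_{0\e}\|\nabla u_\e\|^2_{L^2}\le C$. It suffices to argue along subsequences. The function
\[
h_\e(x_3):=\frac1\e\int_0^{x_3}\Big(\frac{\e}{r_\e}\one_{\omega_\e+r_\e I}-\chi_\e\Big)
\]
vanishes outside the cells and satisfies $|h_\e|\le1$. For smooth $\varphi$ on $X$, integration by parts gives
\begin{equation}\label{saw}
\int u_\e\cdot\varphi^\e\,dm_\e=\int_\Om\chi_\e\,u_\e\cdot\varphi^\e\,dx-\int_\Om h_\e\,\e\partial_3(u_\e\cdot\varphi^\e)\,dx .
\end{equation}

\emph{Cases 1 and 2.} Let $\tilde u$ be the weak limit of $u_\e$ in $L^2(\Om)$. The last term of \eqref{saw} tends to $0$, because $\e^2\ll\mu_{0\e}$. Moreover $\chi_\e u_\e\wto n\tilde u$. In Case 1 this follows from Rellich's theorem. In Case 2, $n$ is a strong limit of indicator functions, so $n^2=n$; then $\int\chi_\e^2=\int\chi_\e\to\int n^2$, and $\chi_\e\to n$ strongly.

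Thus $u_\e\wto\tilde u$ with respect to $m_\e$, and \eqref{mass} gives $\tilde u=u$. In Case 1, $u\in H^1_0$ and $\one_{\Om\setminus B_\e}e(u_\e)\wto e(u)$ since $|B_\e|\to0$; the lower bound follows. In Case 2 the lower bound is trivial.

\emph{Case 3.} We use two-scale convergence in the single variable $y=x_3/\e$. Both $u_\e$ and $\e\nabla u_\e$ are bounded in $L^2(\Om)$. By Lemma \ref{lemvar}(a) and integration by parts, they converge to some $\tilde u\in L^2(\Om;H^1(\TT))$ and to $\partial_y\tilde u\otimes\mathbf e_3$, respectively.

Since $\inf_\e\mu_{1\e}>0$, we have $\e\one_{B_\e}e(u_\e)\to0$ in $L^2(\Om)$. Hence $\partial_y\tilde u=0$ a.e.\ on $\Om\times A$, and $\e\one_{\Om\setminus B_\e}e(u_\e)$ converges to the symmetric part of $\partial_y\tilde u\otimes\mathbf e_3$. Lemma \ref{lemvar}(b) then gives $\liminf\cE_\e^0(u_\e)\ge\cE^0(\tilde u)$.

In $L^2(0,L)$ we have $\chi_\e\to1$ and $h_\e-h(\cdot/\e)\to0$, where $h$ is the odd function on $\TT$ with $\partial_yh=\pi_A-dy$. So the right-hand side of \eqref{saw} tends to
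\[
\int_{\Om\times\TT}\big(\tilde u\cdot\varphi-h\,\partial_y(\tilde u\cdot\varphi)\big)\,dx\,dy=\int_{\Om\times\TT}\tilde u\cdot\varphi\;dx\,d\pi_A .
\]
By \eqref{mass}, this shows that $u=\tilde u$ in $H$. Taking $\varphi$ independent of $y$ gives $u_\e\wto v$ with respect to $m_\e$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{secproof}

\subsection{Test fields}

Let $D$ be the set of fields $\psi+\varphi$, where $\psi\in C_c^\infty(\Om;\RR^3)$ and the following holds.
\begin{itemize}
\item[] \emph{Case 1.} The constrained components of $\psi$ are supported in $\Om'\times G$, and $\varphi=0$.
\item[] \emph{Case 2.} The constrained components of $\psi$ vanish, and $\varphi=\one_{\{n=0\}}\tilde\varphi$, where $\tilde\varphi\in C_c^\infty(\Om;\RR^3)$ and its unconstrained components vanish.
\item[] \emph{Case 3.} The constrained components of $\psi$ vanish, and $\varphi\in C_c^\infty(\Om\times(\TT\setminus A);\RR^3)$.
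\end{itemize}

\begin{lemma}\label{lemdense}
The set $D$ is dense in $V$.
\end{lemma}

\begin{proof}
Let $\xi_\eta$ be a smooth cut-off on $\Om'$, equal to $0$ within distance $2\eta$ of $\partial\Om'$ and to $1$ beyond distance $3\eta$, with $|\nabla'^i\xi_\eta|\le C\eta^{-i}$. Let $T_\eta g$ be the mollification of $\xi_\eta g$ at scale $\eta$. By Hardy's inequality, the operators $T_\eta$ are uniformly bounded on each of $L^2(\Om')$, $H^1_0(\Om')$ and $H^2_0(\Om')$. They converge to the identity on $C_c^\infty(\Om')$, hence strongly on each of these spaces.

In Cases 1 and 2, let $u\in V$ and let $T_\eta$ act in $x'$. By dominated convergence $T_\eta u\to u$ in $V$, so it suffices to approximate $T_\eta u$ for fixed $\eta$. Choose $u^i\in C_c^\infty(0,L;L^2(\Om'))$ converging to $u$, in $H^1_0(0,L;L^2(\Om'))$ in Case 1 and in $L^2(\Om)$ in Case 2. Since $T_\eta$ maps $L^2(\Om')$ boundedly into $H^2_0(\Om')$, the fields $T_\eta u^i\in C_c^\infty(\Om)$ converge to $T_\eta u$ in all the norms involved.

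It remains to respect the constraints. In Case 1, a constrained component is continuous in $x_3$ with values in $L^2(\Om')$, and $n=0$ a.e.\ on the open set where it is nonzero. It therefore vanishes outside $G$ and belongs to $H^1_0(G;L^2(\Om'))$, so its approximations can be chosen with support in $G$. In Case 2, multiply the constrained components of $T_\eta u^i$ by $\one_{\{n=0\}}$.

In Case 3, write $u=v+(u-v)$. Approximate $v$ as in Case 2, and note that $u-v\in L^2(\Om;H^1_0(\TT\setminus A))$.
\end{proof}

\begin{lemma}\label{lemupper}
If $k=\infty$, assume \eqref{N1} in Case 1 and \eqref{N2} in Case 2. Then \emph{(U)} holds for every $u=\psi+\varphi\in D$.
\end{lemma}

\begin{proof}
Near the $j$-th layer put $z:=x_3-\omega_\e^j$, $\psi_j:=\psi(\cdot,\omega_\e^j)$, and
\[
\Psi_j':=\psi_j'-z\nabla'\psi_{j3},\qquad\Psi_{j3}:=\psi_{j3}-\frac{l_\e}{l_\e+2}\Big(z\dv'\psi_j'-\frac{z^2}2\Delta'\psi_{j3}\Big).
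\]
Fix $\zeta\in C_c^\infty((1+\delta)I)$ equal to $1$ on $I$, and set
\begin{equation}\label{glue}
\psi_\e:=\psi+\sum_j\zeta_j\,(\Psi_j-\psi),\qquad\zeta_j(x_3):=\zeta\Big(\frac{x_3-\omega_\e^j}{r_\e}\Big).
\end{equation}
The $\zeta_j$ have disjoint supports, on which $|\Psi_j-\psi|\le Cr_\e$ and $|\nabla\Psi_j|\le C$. Hence $\psi_\e\in C_c^\infty(\Om;\RR^3)$ and
\begin{equation}\label{small}
|\psi_\e-\psi|\le Cr_\e,\qquad|\nabla\psi_\e|\le C,\qquad|\{\psi_\e\ne\psi\}|\le Cr_\e/\e .
\end{equation}
In particular $\psi_\e\to\psi$ with respect to $\pi_\e$.

In the $j$-th layer $\psi_\e=\Psi_j$, whose horizontal strain is $e'(\psi_j')-z\nabla'^2\psi_{j3}$. The last square in \eqref{square} vanishes, and
\[
|e_{\alpha3}(\Psi_j)|\le Cr_\e|\nabla'^2\psi_j'|+Cr_\e^2|\nabla'^3\psi_{j3}| .
\]
The term odd in $z$ integrates to zero. With $j$ denoting the layer that contains $x$, we obtain
\begin{gather*}
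\cE^1_\e(\psi_\e)=k_\e\int Q_{l_\e}(e'(\psi_j'))\,dm_\e+\frac{\kappa_\e}{12}\int Q_{l_\e}(\nabla'^2\psi_{j3})\,dm_\e+R_\e,\\
0\le R_\e\le Cr_\e^2\int\big(k_\e|\nabla'^2\psi_j'|^2+\kappa_\e|\nabla'^3\psi_{j3}|^2\big)\,dm_\e .
\end{gather*}
Where the coefficient $k_\e$ or $\kappa_\e$ has a finite limit, the main term converges to its counterpart in \eqref{E1} and the remainder tends to $0$. The other terms involve only constrained components, so they vanish in Cases 2 and 3. In Case 1 they are at most $Ck_\e\,\e\,\sharp(\omega_\e\cap F)$ for some compact $F\subset G$, and tend to $0$ by \eqref{N1}. Thus $\cE^1_\e(\psi_\e)\to\cE^1(\psi)$.

\emph{Case 1.} Take $u_\e:=\psi_\e$. By \eqref{small} and $\vartheta=0$, $\one_{\Om\setminus B_\e}e(\psi_\e)\to e(\psi)$ in $L^2(\Om)$. So $\cE^0_\e(u_\e)\to\cE^0(u)$.

\emph{Case 2.} Take $u_\e:=\psi_\e+\gamma_\e\tilde\varphi$, the last term being absent if $k<\infty$. By \eqref{small}, $\cE^0_\e(\psi_\e)\le C\mu_{0\e}\to0$. By \eqref{N2}, $\cE_\e(\gamma_\e\tilde\varphi)\to0$, so $\cE_\e(u_\e)\to\cE^1(\psi)=\cE(u)$. Also $\gamma_\e\tilde\varphi\to\varphi$ in $L^2(\Om)$ and $\int\gamma_\e^2\,dm_\e\le Ck_\e^{-1}\int\mu_\e\gamma_\e^2\to0$. By \eqref{mass}, $u_\e\to u$.

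\emph{Case 3.} Take $u_\e:=\psi_\e+\varphi^\e$, so that $u_\e\to u$. For small $\e$, $\varphi^\e$ vanishes on $B_\e$. By \eqref{small}, $\e\nabla u_\e=(\partial_y\varphi)^\e\otimes\mathbf e_3+O(\e)$ uniformly. So $\cE^0_\e(u_\e)\to\cE^0(\varphi)=\cE^0(u)$.
\end{proof}

\subsection{Passage to the limit}

Lemmas \ref{lemlayers} and \ref{lemsoft} give (L), and Lemmas \ref{lemdense} and \ref{lemupper} give (U). By Lemma \ref{lemwave}, $a_0\in V$, and for every $t$ the solution of \eqref{Pe} converges strongly, with respect to $\pi_\e$, to the solution of \eqref{Phom}. By \eqref{mass} and Lemma \ref{lemvar}(c), for every continuous $\varphi$ on $X$,
\begin{equation}\label{strong}
\limsup_{\e\to0}\Big(\|u_\e(t)-\varphi^\e\|_{L^2(dx)}+\|u_\e(t)-\varphi^\e\|_{L^2(m_\e)}\Big)\le C\|u(t)-\varphi\|_H .
\end{equation}
The right-hand side can be made arbitrarily small. The energy identity \eqref{energy} also gives
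\begin{equation}\label{bound}
\sup_{\e,\,t}\Big(\|u_\e(t)\|_{H_\e}^2+\|\partial_tu_\e(t)\|^2_{H_\e}+\cE_\e(u_\e(t))\Big)<\infty .
\end{equation}

In Cases 1 and 2, \eqref{strong} shows that $u_\e(t)\to u(t)$ in $L^2(\Om;\RR^3)$. The weak* convergences follow from \eqref{bound}, together with Korn's inequality in Case 1. This proves the direct parts of Theorems \ref{th1} and \ref{th2}.

In Case 3, $\varphi^\e$ two-scale converges strongly on $Y$ to $\varphi(x,y_3)$, and $\varphi^\e m_\e\to(\int\varphi\,d\pi_A)\,dx$ weakly*. The norm of $H$ controls those of $L^2(dx\,dy)$ and $L^2(dx\,d\pi_A)$. So \eqref{strong} shows that $u_\e(t)$ two-scale converges strongly to $u_0(t)$ and that $u_\e(t)m_\e\to v(t)\,dx$ weakly*. The convergences on $\Om\times(0,T)$ follow from \eqref{bound} and dominated convergence.

It remains to compare with the system posed on $Y$. Its test fields are pairs $(w,\psi)$, with $w\in L^2(\Om;H^1(\TT^3;\RR^3))$, $\cE^1(\psi)<\infty$, and $w=\psi$ for $y_3\in A$. When $\vartheta=\kappa=0$, \cite{Be} imposes this equality on the third component only in the mean over $(y_1,y_2)$. In either case, the mean of $w$ over $(y_1,y_2)$ belongs to $V$ and equals $\psi$ on $A$. Neither $u_0$, nor its stress, nor the data depend on $(y_1,y_2)$, so replacing $w$ by this mean changes no term of the variational equation. Hence $(u_0,v)$ solves that system. It is the only solution, because the system is again of the form \eqref{Phom} for a closed nonnegative form. Theorem \ref{th3} is proved. \qed

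\subsection{Proof of Corollary \ref{cor}}

We may assume that $d\le1$. By Birkhoff's ergodic theorem, almost surely $\e\,\sharp(\omega_\e\cap(0,x_3))\to n(\omega)x_3$ for all $x_3\in(0,L)$. The integral of $n_0$ over the invariant event $\{n=0\}$ is zero. By stationarity, $\omega$ is almost surely empty on this event. So, almost surely, either $n$ is a positive constant or there are no layers, and \eqref{N1} holds in both situations. Apply Theorem \ref{th1} with $d\e$ in place of $\e$. This multiplies $n$ by $d$ and divides $k,\kappa,\ru$ by $d$, which leaves \eqref{sys1} unchanged. \qed

\section{Appendix: necessity of (N1) and (N2)}

We prove the converse parts of Theorems \ref{th1} and \ref{th2}; they are not used above. Let $k=\infty$, and assume that $u_\e$ converges weakly* to the unique solution of \eqref{sys1}, respectively \eqref{sys2}, for all admissible data.

In Case 1, the first component of any element of $V$ vanishes outside $\Om'\times G$, as seen in the proof of Lemma \ref{lemdense}. For $b_0=\mathbf e_1$, the condition $\partial_tu_1(0)=1$ on $\{n=0\}$ can therefore be met only if $n>0$ a.e.\ outside $G$. This is the first line of \eqref{N1}.

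Fix $\phi\in C_c^\infty(\Om')$ with $\int\phi^2=1$. In Case 1, given a compact $F\subset G$, choose $\gamma\in C_c^\infty(G)$ equal to $1$ near $F$. In Case 2, let $\gamma:=\one_{\{n=0\}}$. The field
\[
u:=t^2\phi(x')\gamma(x_3)\,\mathbf e_1
\]
satisfies $\cE^1(u)=0$. It solves the limit problem with $a_0=b_0=0$, for $f:=\partial_t^2u-\rho^{-1}\dv\sigma(u)$ in Case 1 and $f:=2\phi\,\mathbf e_1$ in Case 2.

By \eqref{bound}, which does not depend on \eqref{N1} or \eqref{N2}, the maps $t\mapsto u_\e(t)\in L^2(\Om)$ are equi-Lipschitz. So $u_\e(t)\wto u(t)$ in $L^2(\Om)$ for every $t$, and by Lemma \ref{lemsoft} also with respect to $\pi_\e$. Integrating by parts in time, we get $\partial_tu_\e\wto\partial_tu$ with respect to $\pi_\e\otimes dt$. Integrating \eqref{energy} over $(0,T)$ now gives
\begin{align*}
\int_0^T\big(\|\partial_tu_\e\|_{H_\e}^2+\cE^0_\e(u_\e)+\cE^1_\e(u_\e)\big)\,dt&=2\int_0^T(T-t)(f,\partial_tu_\e)_{H_\e}\,dt\\
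&\longrightarrow\int_0^T\big(\|\partial_tu\|_H^2+\cE^0(u)\big)\,dt .
\end{align*}
The first two terms on the left are lower semicontinuous, by Lemmas \ref{lemvar} and \ref{lemsoft} and Fatou's lemma. Hence $\partial_tu_\e\to\partial_tu$ strongly, $\int_0^T\cE^0_\e(u_\e)\to\int_0^T\cE^0(u)$, and $\int_0^T\cE^1_\e(u_\e)\to0$.

Set $g_\e(x_3):=3T^{-3}\int_0^T\!\int_{\Om'}u_{\e1}\phi\,dx'\,dt$. By the strong convergence, $g_\e\to\gamma$ in $L^2(0,L)$. Poincar\'e's inequality in $x_1$ and Korn's inequality give
\begin{equation}\label{gest}
\begin{gathered}
\mu_{1\e}\int_{\omega_\e+r_\e I}g_\e^2\le C\int_0^T\cE^1_\e(u_\e)\,dt\to0,\\
\mu_{0\e}\int_0^L|\partial_3g_\e|^2\le C\int_0^T\cE_\e(u_\e)\,dt .
\end{gathered}
\end{equation}

In Case 1, $g_\e$ is bounded in $H^1(0,L)$, so it converges uniformly. Thus $g_\e\ge\frac12$ on every layer centered in $F$, and the first line of \eqref{gest} gives $r_\e\mu_{1\e}\sharp(\omega_\e\cap F)\to0$.

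In Case 2, $\cE^0=0$, so $\mu_{0\e}\|\partial_3g_\e\|^2\to0$. Let $\bar g_j$ be the mean of $g_\e$ over the $j$-th layer and, with $\zeta_j$ as in \eqref{glue}, put
\[
\gamma_\e:=g_\e+\sum_j\zeta_j(\bar g_j-g_\e).
\]
Poincar\'e's inequality on the supports of the $\zeta_j$ gives $\|\partial_3\gamma_\e\|\le C\|\partial_3g_\e\|$ and $\|\gamma_\e-g_\e\|\le Cr_\e\|\partial_3g_\e\|$. The last quantity tends to $0$ because $r_\e^2\ll\mu_{0\e}$. On the $j$-th layer, $\gamma_\e$ is the constant $\bar g_j$. Jensen's inequality, \eqref{gest} and $\mu_{0\e}\to0$ then yield \eqref{N2}. \qed

\begin{thebibliography}{99}

\bibitem{AAFM} S.~M. Alessandrini, D.~N. Arnold, R.~S. Falk, A.~L. Madureira, \emph{Derivation and justification of plate models by variational methods}, in: Plates and Shells, CRM Proc. Lecture Notes 21, Amer. Math. Soc., 1999.

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. 23 (1992), 1482--1518.

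\bibitem{Be} M. Bellieud, \emph{Homogenization of stratified elastic media with high contrast}, preprint, arXiv:1510.02243 (2015).

\bibitem{BeJ} M. Bellieud, \emph{Homogenization of stratified elastic composites with high contrast}, SIAM J. Math. Anal. 49 (2017), 2615--2665.

\bibitem{BeCo} M. Bellieud, S. Cooper, \emph{Asymptotic analysis of stratified elastic media in the space of functions with bounded deformation}, SIAM J. Math. Anal. 49 (2017), 4275--4317.

\bibitem{BSS} D. Braess, S. Sauter, C. Schwab, \emph{On the justification of plate models}, J. Elasticity 103 (2011), 53--71.

\bibitem{ChKr} F. Christowiak, C. Kreisbeck, \emph{Asymptotic rigidity of layered structures and its application in homogenization theory}, arXiv:1808.10494.

\bibitem{Gr} G. Griso, \emph{Decompositions of displacements of thin structures}, J. Math. Pures Appl. 89 (2008), 199--223.

\bibitem{Hu} J.~E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. 35 (1986), 45--71.

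\bibitem{KaSm} I.~V. Kamotski, V.~P. Smyshlyaev, \emph{Two-scale homogenization for a general class of high contrast PDE systems with periodic coefficients}, arXiv:1309.4579.

\bibitem{KuSh} K. Kuwae, T. Shioya, \emph{Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry}, Comm. Anal. Geom. 11 (2003), 599--673.

\bibitem{LiMa} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{Mor} D. Morgenstern, \emph{Herleitung der Plattentheorie aus der dreidimensionalen Elastizit\"atstheorie}, Arch. Rational Mech. Anal. 4 (1959), 145--152.

\bibitem{Mos} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. 123 (1994), 368--421.

\bibitem{Ng} G. Nguetseng, \emph{A general convergence result for a functional related to the theory of homogenization}, SIAM J. Math. Anal. 20 (1989), 608--623.

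\bibitem{Pa} S.~E. Pastukhova, \emph{On the convergence of hyperbolic semigroups in variable Hilbert spaces}, J. Math. Sci. 127 (2005), 2263--2283.

\bibitem{Re} E. Reissner, \emph{On bending of elastic plates}, Quart. Appl. Math. 5 (1947), 55--68.

\bibitem{Zh} V.~V. Zhikov, \emph{On an extension of the method of two-scale convergence and its applications}, Sb. Math. 191 (2000), 973--1014.

\bibitem{ZhPa} V.~V. Zhikov, S.~E. Pastukhova, \emph{On the Trotter--Kato theorem in a variable space}, Funct. Anal. Appl. 41 (2007), 264--270.

\end{thebibliography}

\end{document}
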